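\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{paralist,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
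\newcommand{\hT}{\widehat{T}}

\begin{document}
\title{On the diameter of a quadratic ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benedetti and Varbaro conjectured that a quadratic ideal $I$ with Cohen-Macaulay quotient is Hirsch, that is, $\diam(I)\leq\height(I)$. We disprove this and show that no linear bound holds: the diameter can grow like $\height(I)^{4/3}$. The conjecture fails for reduced line arrangements too. On the positive side, we prove it for all complete intersections defining subspace arrangements and, in characteristic zero, for radical complete intersections of height at most $7$.
\end{abstract}

\section*{Introduction}

Let $I$ be a homogeneous ideal of a polynomial ring $S$ over a field $\kk$. The \textit{dual graph} $G(I)$ has the minimal primes of $I$ as vertices, and two of them are adjacent when their sum has height $\height(I)+1$. Its diameter is denoted by $\diam(I)$. By a theorem of Hartshorne \cite{Ha}, this number is finite when $S/I$ is Cohen-Macaulay. The ideal is called \textit{Hirsch} if $\diam(I)\leq\height(I)$, after the conjecture on polytopes refuted by Santos \cite{Sa}.

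Adiprasito and Benedetti \cite{AB} showed that quadratic monomial ideals with Cohen-Macaulay quotient are Hirsch. This led Benedetti and Varbaro to the following statement \cite[Conjecture 1.6]{BV}.

\begin{conjecture*}
Every ideal $I\subset S$ generated by quadrics, with $S/I$ Cohen-Macaulay, is Hirsch.
\end{conjecture*}

Several cases are known: canonically embedded line arrangements without triple points \cite{BV}, binomial edge ideals of bipartite graphs \cite{BMS}, and Knutson ideals with a quadratic initial ideal \cite{CV}. Di Marca and Varbaro \cite{DV} proved the conjecture when $S/I$ is reduced and Gorenstein, provided that $\height(I)\leq4$, or that $\height(I)=5$ and $I$ is not a complete intersection. For a radical complete intersection of $c$ quadrics their bound is $\lfloor(2^c-2)/c\rfloor+1$, and they asked what happens for $c=5$. As far as we know, the conjecture has remained open. We settle it in the negative, and we extend the positive results of \cite{DV}.

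\begin{theorem*}
The following statements hold.
\begin{compactitem}
\item[{\rm i)}] Over any field, for every large $c$ there is a quadratic ideal $I$ of height $c$ such that $S/I$ is Cohen-Macaulay and $\diam(I)\geq c^{4/3}/25$.
\item[{\rm ii)}] Over any infinite field, for every $\delta>0$ there is a radical quadratic ideal $I$, defining a nodal line arrangement, such that $S/I$ is Cohen-Macaulay, $\reg S/I\leq2$ and $\diam(I)>(2-\delta)\height(I)$.
\item[{\rm iii)}] A radical complete intersection of quadrics defining a subspace arrangement is Hirsch, whatever its height.
\item[{\rm iv)}] In characteristic $0$, a radical complete intersection of $c$ quadrics has diameter at most $\lceil\frac{\log2}{2}(c+1)\sqrt c\,\rceil$, and it is Hirsch if $c\leq7$.
\end{compactitem}
\end{theorem*}

Point i) contrasts with the case of normal simplicial complexes, where the known examples exceed the Hirsch bound only by a small constant factor (see \cite{BM}). Point iv) removes the exception in height $5$ from the Main Theorem of \cite{DV}, and it replaces an exponential bound by a polynomial one. We do not determine the optimal growth in i), and the Gorenstein case of the conjecture remains open.

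Section 1 describes a way of chaining copies of a curve which preserves quadratic equations and adds few variables per copy. In Section 2 we apply it to curves built from toric surfaces and from graphs, obtaining i) and ii) as Corollary \ref{superlinear} and Theorem \ref{lines}. Section 3 is independent of the first two; it contains Theorem \ref{hodge} and Theorem \ref{arr}, which are points iv) and iii).

\subsection*{Preliminaries}
A graded $\kk$-algebra is \textit{quadratic} if it is generated in degree $1$ with relations generated in degree $2$. A graded $R$-module $M$ is \textit{linearly presented} if there is an exact sequence $R(-2)^u\to R(-1)^v\to M\to0$. We use two elementary facts.
\begin{compactitem}
\item[(L1)] An extension of linearly presented modules is linearly presented.
\item[(L2)] If $K\subset R$ is generated by linear forms, a linearly presented $R/K$-module is linearly presented over $R$.
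\end{compactitem}
We write $K(f_1,\ldots,f_r;M)$ for the Koszul complex and $H_i(f_1,\ldots,f_r;M)$ for its homology. The word \textit{degree} always refers to the internal grading, and logarithms are natural.

If $S/I$ is Cohen-Macaulay of dimension $2$, then $G(I)$ records which components of the curve $\Proj(S/I)$ meet.

\section{Chains of quadratic algebras}

We start with a criterion for an algebra to be quadratic.

\begin{lemma}\label{quad}
Let $R$ be an $\NN$-graded algebra with $R_0=\kk$, and let $J\subset R$ be a linearly presented ideal. If $R/J$ is quadratic, so is $R$.
\end{lemma}
\begin{proof}
Since $R/J$ and $J$ are generated in degree $1$, so is $R$. Write $R=S/I$ with $S=\Sym R_1$ and $J=(x_1,\ldots,x_s)R$, and let $I'$ be the ideal generated by $I_2$. As $R/J$ is quadratic, any $f\in I$ is congruent modulo $I'$ to some $\sum g_ix_i\in I$. The vector $(g_i)$ is a syzygy over $R$, hence a combination of linear syzygies plus a vector with entries in $I$. Thus $I=I'+(x_1,\ldots,x_s)I$, and $I=I'$ by Nakayama's lemma.
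\end{proof}

\begin{definition}
A \textit{block of width $s$} is a standard graded Cohen-Macaulay algebra $R$ of dimension $2$, with two graded surjections $\pi^-,\pi^+:R\to B$, such that:
\begin{compactenum}
\item $B$ is quadratic and Cohen-Macaulay of dimension $1$;
\item each $J^\pm=\ker\pi^\pm$ is linearly presented, with $s$ minimal generators;
\item the two \textit{ends} $V(J^-),V(J^+)\subset\Proj R$ are disjoint.
\end{compactenum}
For $N\geq1$ we set
\[R^{[N]}=\{(r_1,\ldots,r_N)\in R^N:\pi^+(r_i)=\pi^-(r_{i+1})\text{ for all }i<N\}.\]
\end{definition}

The curve $\Proj R^{[N]}$ consists of $N$ copies of $\Proj R$, the positive end of each being identified with the negative end of the next. The copies do not meet elsewhere.

\begin{proposition}\label{chain}
If $R$ is a block of width $s$, then $R^{[N]}$ is Cohen-Macaulay of dimension $2$, and it is defined by a quadratic ideal of height $\dim_\kk B_1+Ns-2$.
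\end{proposition}
\begin{proof}
Let $K_N$ be the kernel of the surjection $R^{[N]}\to B$ given by $\pi^+(r_N)$. We claim that $K_N$ is linearly presented with $Ns$ minimal generators. This is clear for $N=1$. For $N>1$ we have $R^{[N]}=R^{[N-1]}\times_BR$. The two projections are surjective, and their kernels, isomorphic to $J^-$ and $K_{N-1}$, are generated by linear forms. So the claim follows by induction from (L1), (L2) and the exact sequence
\[0\to K_{N-1}\to K_N\to J^+\to0.\]
Hence $R^{[N]}$ is quadratic by Lemma \ref{quad}, and its embedding dimension is $\dim_\kk B_1+Ns$. Finally, the exact sequence $0\to R^{[N]}\to R^{[N-1]}\oplus R\to B\to0$ shows inductively that its depth and dimension are $2$.
\end{proof}

To refute the conjecture it is thus enough to find a block in which one must cross more than $s$ components to go from one end to the other.

\section{Some classes of non-Hirsch ideals}

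We first construct arbitrarily long blocks of width $5$. Let $\ell\geq3$, and let $P\subset\RR^2$ be a convex lattice polygon with consecutive vertices
\[0,\quad v_0=(M_1,0),\quad v_1,\ \ldots,\ v_{\ell-1},\quad v_\ell=(0,M_2),\]
where the first coordinates of the $v_i$ strictly decrease and the second ones strictly increase. Put $w=v_0+v_\ell$. Inequalities between points, strict or not, are meant in both coordinates.

Let $T=\bigoplus_{t\geq0}T_t$, where $T_t$ is the space of polynomials in $\xi_1,\xi_2$ with exponents in $tP$. It is a normal semigroup ring of dimension $3$, hence Cohen-Macaulay. It is quadratic, as is the ring of any lattice polygon with at least four lattice points on the boundary \cite{BGT}. Write $x^\lambda$ for $\xi^\lambda$ regarded as an element of $T_1$, and set
\[o=x^0,\qquad a=x^{v_0},\qquad b=x^{v_\ell},\qquad y_1=\sum_{i\text{ odd}}x^{v_i},\qquad y_2=\sum_{i\text{ even}}x^{v_i}.\]
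We abbreviate $y_1,y_2$ to $y$. The ideal we need is $J=(y,a,b)\subset T$. The corresponding basis of the Koszul complex is denoted by $e_1,e_2,e_a,e_b$.

To study $J$ we compare $T$ with a larger ring. Let $Q_t=tP-\RR^2_{\geq0}$, so that $tP=Q_t\cap\RR^2_{\geq0}$. Let $\hT=\bigoplus_{t\geq0}\hT_t$, where $\hT_t$ is the space of formal series with exponents in $Q_t$. This is a graded domain with $\hT_0=\kk[[\xi_1^{-1},\xi_2^{-1}]]$. Define
\[U=T/(a,b),\qquad U'=\hT/(a,b),\qquad A=\kk[\xi_1,\xi_2]/(\xi_1^{M_1},\xi_2^{M_2}),\]
and let $U''$ be the quotient of $T$ whose piece of degree $t$ is the image of $T_t$ in $A$. Then $U''_1=U_1$, and $U''_t=A$ for $t\geq2$. The map $U_1\to U'_1$ is onto, because a point of $Q_1\setminus P$ is $\leq v_0$ or $\leq v_\ell$. Finally, let
\[\Lambda=\{\kappa\in\NN^2:\kappa+v_i\leq w\text{ for some }i\},\qquad
\Lambda^\circ=\{\kappa\in\NN^2:\kappa+v_i<w\text{ for some }i\}.\]
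Each $w-v_i$ lies in the triangle with vertices $0,v_0,v_\ell$, so $\Lambda^\circ\subset\Lambda\subset P$. By definition,
\begin{equation}\label{killA}
\xi^\kappa y_1=\xi^\kappa y_2=0\text{ in }A\qquad\text{for all }\kappa\in\NN^2\setminus\Lambda^\circ.
\end{equation}

\begin{lemma}\label{compare}
With the above notation:
\begin{compactitem}
\item[{\rm 1)}] $K(y;\hT)$ is exact in degrees $\geq2$.
\item[{\rm 2)}] Place $U''$ in homological position $0$. The natural map $K(a,b;T)\to K(a,b;\hT)\oplus U''$ is a quasi-isomorphism in degrees $\geq2$. In particular $U_t=U'_t\oplus A$ for $t\geq2$.
\item[{\rm 3)}] If $\kappa\in\Lambda$, then $x^\kappa y_1=x^\kappa y_2=0$ in $U'$. Moreover, $K(y,a,b;\hT)$ has a $2$-cycle of degree $3$ in which $e_1\wedge e_2$ has coefficient $x^\kappa$.
\end{compactitem}
\end{lemma}
\begin{proof}
1) The polyhedron $Q_1$ defines a toric surface, projective over $\kk[\xi_1^{-1},\xi_2^{-1}]$, with a globally generated line bundle $L$. Its fan has convex support, so $H^1(L^t)=0$ for all $t\geq0$ by Demazure vanishing \cite[Theorem 9.2.3]{CLS}. After the flat base change to $\hT_0$ we have $H^0(L^t)=\hT_t$.

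The closed fibre is the union of the curves corresponding to the edges $v_{i-1}v_i$. On each of them $y_1,y_2$ restrict to the monomials of the two endpoints, which have no common zero. By properness over a local ring, $y_1,y_2$ have no common zero at all. So $0\to L^{t-2}\to(L^{t-1})^{\oplus2}\to L^t\to0$ is exact, and for $t\geq2$ it stays exact on global sections.

2) Fix $t\geq2$ and work with one weight $\lambda\in\ZZ^2$ at a time. The elements $1,e_a,e_b,e_a\wedge e_b$ contribute to $K(a,b;\hT)$ in this weight when, respectively,
\[\lambda\in Q_t,\qquad\lambda-v_0\in Q_{t-1},\qquad\lambda-v_\ell\in Q_{t-1},\qquad\lambda-w\in Q_{t-2}.\]
They contribute to $K(a,b;T)$ when the point in question is also $\geq0$. The ring $U''$ contributes exactly when $0\leq\lambda<w$.

If $\lambda\geq w$, the two Koszul complexes coincide. If $\lambda<w$, all four elements contribute for $\hT$, giving an exact complex, while the complex for $T$ coincides with $U''$.

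By symmetry, only the case $\lambda_1\geq M_1$, $\lambda_2<M_2$ is left. Here $e_a\wedge e_b$ and $e_b$ do not contribute for $T$, and each contributes for $\hT$ exactly when $\lambda_1\leq(t-1)M_1$. If $\lambda_2\geq0$, then $e_a$ and $1$ contribute in the same way to both complexes. If $\lambda_2<0$, they do not contribute for $T$, and each contributes for $\hT$ exactly when $\lambda_1\leq tM_1$. In either case the quotient of the two complexes is exact.

3) Observe that
\begin{equation}\label{convex}
v_j+v_{j'}-v_i\in Q_1\qquad\text{whenever }j\leq i\leq j'.
\end{equation}
Indeed $v_i$ lies on or above the segment $v_jv_{j'}$, so its reflection in the midpoint lies on or below it. Now fix $i$ with $\kappa\leq w-v_i$. For $k=1,2$ write $y_k=y_k'+y_k''$, where $y_k'$ collects the terms $x^{v_j}$ with $j\leq i$. Put $\alpha_k=x^\kappa y_k'/a$ and $\beta_k=x^\kappa y_k''/b$. The exponents of $\alpha_k$, $\beta_k$ and $\alpha_k\beta_{k'}/x^\kappa$ are bounded above by points of the form
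\[v_j+v_\ell-v_i,\qquad v_0+v_{j'}-v_i,\qquad v_j+v_{j'}-v_i\qquad(j\leq i<j'),\]
respectively. By \eqref{convex} all these elements belong to $\hT_1$. Hence $\sigma_k=x^\kappa e_k-\alpha_ke_a-\beta_ke_b$ is a cycle over $\hT$, which is the first assertion. The required $2$-cycle is $(\sigma_1\wedge\sigma_2)/x^\kappa$.
\end{proof}

\begin{proposition}\label{key}
The ring $B=T/J$ is Cohen-Macaulay of dimension $1$, and $\Proj B$ is supported at the torus-fixed point corresponding to the vertex $0$. The ideal $J$ is linearly presented.
\end{proposition}
\begin{proof}
By parts 1) and 2) of Lemma \ref{compare}, $B_t=A/(y)A$ for $t\geq3$. The same holds for $t=2$. In fact, by \eqref{killA} and part 3), the products $x^\kappa y_k$ with $\kappa\in\Lambda^\circ$ span $0\oplus(y)A\subset U_2$, and $y_1U_1+y_2U_1$ projects onto $U'_2$ by part 1). So $\dim B=1$, every $x^\lambda\neq o$ is nilpotent in $B$, and multiplication by $o$ is bijective on $B$ from degree $2$ on.

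Multiplication by $o$ is injective on $B_0$, and also on $B_1$. To see the latter, note that $\kappa+v_i\notin P$ for $0\neq\kappa\in\NN^2$. Hence, inside $A$, the space $U_1\cap(y)A$ is spanned by $y_1,y_2$. Thus $o$ is a nonzerodivisor on $B$, and the first assertion is proved.

For the second one, we begin by showing that
\begin{equation}\label{inj}
H_1(y,a,b;T)_t\longrightarrow H_1(y;U'')_t\quad\text{is injective for }t\geq3.
\end{equation}
Let $C$ be the cone of the map in Lemma \ref{compare}, 2). Since $C_t$ and $C_{t-1}$ are exact, we have $H_2(K(y;T)\otimes_TC)_t=H_0(C)_{t-2}$. Moreover $H_1(y,a,b;\hT)_t=0$ by part 1). The long exact sequence of the cone therefore reads
\[H_2(y,a,b;\hT)_t\oplus H_2(y;U'')_t\to\Big(\frac{U'\oplus U''}{U}\Big)_{t-2}\to H_1(y,a,b;T)_t\to H_1(y;U'')_t,\]
where the first map extracts the coefficient of $e_1\wedge e_2$. The second term vanishes if $t\geq4$. If $t=3$, it is spanned by the classes $(x^\kappa,0)\equiv-(0,x^\kappa)$ with $\kappa\in P$. Such a class comes from $H_2(y,a,b;\hT)$ when $\kappa\in\Lambda^\circ$, by part 3). Otherwise it comes from $H_2(y;U'')$, by \eqref{killA}. This proves \eqref{inj}.

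The Koszul syzygies are linear. So it remains to show that every $1$-cycle $g_1e_1+g_2e_2$ of $K(y;U'')$ of degree $t\geq3$ is the image of a $T$-combination of linear syzygies of $J$. Here $g_k\in A$. Write $g_k=g_k'+g_k''$, where $g_k'$ collects the terms with exponent in $\Lambda^\circ$, and regard $g'_k$ as an element of $T_1$. By \eqref{killA} and part 3), $g_1'y_1+g_2'y_2$ vanishes in $U_2=U'_2\oplus A$. Hence $g_1'e_1+g_2'e_2$ extends to a linear syzygy of $J$, which we multiply by $o^{t-2}$.

Now let $\xi^\kappa$ be a monomial of $g_k''$, so that $\kappa<w$ and $\kappa\notin\Lambda^\circ$. Put $u_j=w-v_j$, and let $i$ be the largest index with $(u_i)_1\leq\kappa_1$. Let $\kappa'$ be the coordinatewise minimum of $\kappa$ and $u_i$. Then $\kappa'\in\Lambda$, and $0\leq\kappa-\kappa'\leq v_i$, so $\kappa-\kappa'\in P$. Furthermore $\kappa'\notin\Lambda^\circ$. Indeed, $\kappa'<u_j$ would force $j>i$, hence $\kappa'_2=\kappa_2$ and $\kappa<u_j$. Thus $x^{\kappa'}y_k=0$ in $U_2$, and $x^{\kappa'}e_k$ extends to a linear syzygy of $J$. Its product with $x^{\kappa-\kappa'}o^{t-3}$ maps to $\xi^\kappa e_k$.
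\end{proof}

\begin{theorem}\label{toric}
Suppose that $P$ contains $m$ lattice points. For each $N\geq1$ there is a quadratic ideal $I$, with $S/I$ Cohen-Macaulay, such that $G(I)$ is a path and
\[\height(I)=m+5N-6,\qquad\diam(I)=(\ell+2)N-1.\]
\end{theorem}
\begin{proof}
Let $z$ be a new variable of degree $1$, and set
\[R=T[z]/\big(z(o-z),\ za,\ (o-z)b\big),\qquad J^-=(z)+JR,\qquad J^+=(o-z)+JR.\]
In $T[z]/(z(o-z))=T\oplus Tz$, the ideal generated by $za$ and $(o-z)b$ equals their $T$-span. So the $T$-module $R$ is the cokernel of a $2\times2$ matrix with determinant $\pm oab\neq0$. It is therefore Cohen-Macaulay of dimension $2$. Both $R/J^-$ and $R/J^+$ are equal to $B=T/J$, which is quadratic with $\dim_\kk B_1=m-4$.

The presentation also shows that, for $g\in T$, one has $gz=0$ in $R$ if and only if $g\in(a)$. Hence $(z)\cong(R/(o-z,a))(-1)$ is linearly presented. The module $J^-/(z)=J/(ob)$ is linearly presented over $R/(z)=T/(ob)$, by Proposition \ref{key}. So $J^-$ is linearly presented by (L1) and (L2). Exchanging $z$ with $o-z$ and $a$ with $b$ gives the same for $J^+$.

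On $\Proj T$, the zero set of $o$ is the chain of curves $C_1,\ldots,C_\ell$ corresponding to the edges $v_{i-1}v_i$. Its complement is the affine plane, where $a/o=\xi_1^{M_1}$ and $b/o=\xi_2^{M_2}$. A point of $\Proj R$ satisfies $z=ob=0$ or $z-o=oa=0$. So the components of $\Proj R$ are the $C_i$, the closure $E^-$ of the $\xi_1$-axis (with $z=0$), and the closure $E^+$ of the $\xi_2$-axis (with $z=o$). The last two are disjoint, so the dual graph is the path
\[E^-,\ C_1,\ \ldots,\ C_\ell,\ E^+.\]
The end $V(J^\pm)$ is the origin of $E^\pm$, which lies on no other component. Thus $R$ is a block of width $5$, and we conclude by Proposition \ref{chain}.
\end{proof}

\begin{example}
Take $v_0,\ldots,v_4=(5,0),(4,3),(3,5),(2,6),(0,7)$. Counting by columns, $m=8+7+7+6+4+1=33$. For $N=29$ we get a counterexample to the conjecture, of height $172$ and diameter $173$.
\end{example}

\begin{corollary}\label{superlinear}
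For every large $c$ there is a quadratic ideal $I$ of height $c$, with $S/I$ Cohen-Macaulay, such that $\diam(I)\geq c^{4/3}/25$.
\end{corollary}
\begin{proof}
Let $n=\lfloor(c/6)^{1/6}\rfloor\geq2$. As edge vectors $v_i-v_{i-1}$ take all $(-p,q)$ with $1\leq p,q\leq n$ coprime, ordered by decreasing $q/p$. The sum of the inverse squares of the primes is less than $1/2$, so $\ell>n^2/2$. Also $M_1,M_2<n^3$, so $m\leq n^6$. With $N=n^6$, Theorem \ref{toric} gives an ideal of height at most $c$ and diameter at least $n^8/2$. Adding squares of new variables brings the height to $c$, and it affects neither the dual graph nor the Cohen-Macaulay property. Since $2\cdot6^{4/3}<22$, the result follows.
\end{proof}

The ideals above are not radical. To get radical ones we build blocks from the Stanley-Reisner ring $\kk[G]$ of a graph $G$, viewed as a $1$-dimensional complex. This ring is Cohen-Macaulay when $G$ is connected.

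\begin{lemma}\label{colour}
Let $G$ be a connected graph without cycles of length $\leq4$. Let $V=V_1\sqcup\ldots\sqcup V_s$ be a partition of its vertices such that:
\begin{compactitem}
\item[{\rm a)}] each $V_i$ induces a tree with at least one edge;
\item[{\rm b)}] for $i\neq j$, every edge of the bipartite graph between $V_i$ and $V_j$ has an endpoint of degree $1$ in that graph.
\end{compactitem}
Put $y_i=\sum_{v\in V_i}x_v$. Then $J=(y_1,\ldots,y_s)\subset\kk[G]$ is linearly presented. Moreover $\kk[G]/J$ is the coordinate ring of $|V|-s$ linearly independent points, namely the points $x_u=-x_v$ on the lines given by the edges $uv$ of the trees.
\end{lemma}
\begin{proof}
We use the $\NN^s$-grading given by the partition. By b), if $uv$ joins two classes, then $x_ux_v$ is the product of a variable and some $y_j$. So in positive degrees $\kk[G]/J$ is the direct sum of the rings of the trees modulo the $y_i$. As $y_i$ is a nonzerodivisor on the ring of its tree, this sum has dimension $|V|-s$ in each positive degree. The listed points lie on $V(J)$ and are independent, since they come from a forest. This proves the second assertion.

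By b), each connected component $K$ of the graph between $V_i$ and $V_j$ is a star, possibly a single vertex. It gives a linear syzygy
\[\sigma_K=\Big(\sum_{u\in K\cap V_i}x_u\Big)e_j-\Big(\sum_{v\in K\cap V_j}x_v\Big)e_i.\]
Let $M$ be the quotient of $\bigoplus_i\kk[G]e_i$ by all the $\sigma_K$. It suffices to show that $M\to J$ is injective in total degree $\geq3$.

Let $u\in K\cap V_i$. Since $G$ has no short cycles, multiplying $\sigma_K$ by $x_u$ shows that $x_u^2e_j$ is a multiple of $e_i$ in $M$. For the same reason, if $u'\notin V_j$ is adjacent to $u$, multiplying $\sigma_K$ by $x_{u'}$ gives $x_{u'}x_ue_j=0$ in $M$. Hence $M$ vanishes in the multidegrees involving three or more classes. In a multidegree $(p,q)$ involving only $V_i,V_j$, with $p\geq2$ and $q\geq1$, it is spanned by the elements $x_u^{p-1}x_v^qe_i$ with $uv$ an edge. These map to distinct monomials $x_u^px_v^q$. In the multidegrees involving one class, the map is multiplication by a nonzerodivisor.
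\end{proof}

\begin{lemma}\label{graph}
For each $s\geq7$ there is a graph $G$ with two partitions into $s$ classes, both as in Lemma \ref{colour}, whose edge set is the disjoint union of the forests $F^-,F^+$ induced by the two partitions and of $2s-8$ perfect matchings.
\end{lemma}
\begin{proof}
Let $\Theta=\ZZ_s\setminus\{0,\pm1\}$. On the set $\Theta\times\ZZ_s\times\ZZ_s$ draw the \textit{middle edges}
\[(\theta,j,j')\to(\theta',j+\theta',j'+\theta')\qquad\text{for all }\theta'\in\Theta\setminus\{-\theta\}.\]
Each vertex lies on $2s-8$ of them. The two partitions are given by $j$ and by $j'$. Through all the vertices with a given $j$, draw a cycle along which $j'$ increases by $1$ at each step. Do the same with $j$ and $j'$ exchanged.

The resulting graph is simple. If $u\to v$ is an edge changing $j$, then $v$ is the only neighbour of $u$ with that value of $j$. Indeed, the incoming middle edges at $u=(\theta,j,j')$ all come from the class $j-\theta$, and no middle edge changes $j$ by $\pm1$. So b) holds for the first partition, and by symmetry for the second.

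Number the edges $1,\ldots,r$ and choose a prime $p>2^{r+1}$. Give the $k$-th edge the label $(\varepsilon_k,2^k)\in\ZZ_2\times\ZZ_p$, where $\varepsilon_k=1$ exactly for the middle edges and for one edge of each of the $2s$ cycles. Consider the associated covering, in which an edge $u\to v$ with label $h$ lifts to the edges $(u,g)\to(v,g+h)$.

Condition b) passes to the covering. A nonempty signed sum of distinct labels is nonzero, so the covering has no cycles of length $\leq4$. The total label of each of the $2s$ cycles generates $\ZZ_2\times\ZZ_p$, so each of them lifts to a single cycle. Delete one edge from each of these lifts to get $G$. Then a) holds, and $G$ is connected because every class of one partition meets every class of the other. The lifted middle edges form a regular bipartite graph, which splits into perfect matchings by K\"onig's theorem.
\end{proof}

The last step turns a layering of the edges into a lower bound for the diameter. Layerings of this kind are the connected layer families of \cite{EHRR}.

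\begin{theorem}\label{lines}
Let $\kk$ be infinite and $\delta>0$. There is a nodal line arrangement whose ideal $I$ is quadratic, with $S/I$ Cohen-Macaulay, $\reg S/I\leq2$ and $\diam(I)>(2-\delta)\height(I)$.
\end{theorem}
\begin{proof}
Take $G$ as in Lemma \ref{graph}. Fix a bijection between the edges of $F^+$ and those of $F^-$, and evaluate forms at a vector $(1,-1)$ on each of these edges. By Lemma \ref{colour}, this makes $R=\kk[G]$ a block of width $s$. Arrange the edges of $G$ in $2s-6$ \textit{layers}: first $F^-$, then the matchings, then $F^+$. Every vertex lies on an edge of every layer. Concatenating the $N$ copies, the lines of $\Proj R^{[N]}$ fall into $(2s-6)N$ layers.

We now deform the lines through each vertex into a chain. Let $D=\kk[\epsilon]_{(\epsilon)}$. For each edge $uv$ of each copy, take a line over $D$ with coordinates $X_u,X_v$. At each vertex $v$, list the incident edges $vu_1,\ldots,vu_r$ in order of layer. For $i<r$, identify the vector $(X_v,X_{u_i})=(1,\epsilon)$ with the vector $(X_v,X_{u_{i+1}})=(1,0)$. Keep the identifications between consecutive copies.

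For $t\geq1$, let $\mathcal R_t$ be the module of tuples of binary forms of degree $t$, one for each line, taking equal values at identified vectors. Put $\mathcal R_0=D$. At $\epsilon=0$ the conditions at the vertices are independent and define $\kk[G]_t^N$. The remaining conditions are independent on this space, because $\pi^\pm$ are onto. Hence $\mathcal R=\bigoplus_t\mathcal R_t$ is free over $D$ and $\mathcal R/\epsilon\mathcal R=R^{[N]}$.

By flatness and Nakayama's lemma, the generators of $R^{[N]}$, its equations and a regular sequence of two linear forms all lift to $\mathcal R$. So $\mathcal R\otimes\kk(\epsilon)$ is quadratic and Cohen-Macaulay. Its regularity is at most $2$, since its Hilbert function is a polynomial for $t\geq1$.

Over $\kk(\epsilon)$ the marked points on each line are distinct. Thus $\mathcal R\otimes\kk(\epsilon)$ is the section ring of a line bundle on a nodal curve, of degree $1$ on each component. Being generated in degree $1$, it embeds this curve as a line arrangement. Specializing $\epsilon$ to a general element of $\kk$ preserves the graded Betti numbers and the configuration. Two lines meet only if their layers differ by at most $1$, so the resulting ideal satisfies
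\[\diam(I)\geq(2s-6)N-1,\qquad\height(I)=|V|-s+Ns-2.\]
Choose $s>6/\delta$, and then $N$ large.
\end{proof}

\section{Diameters of complete intersections}

In this section $I$ is a radical complete intersection of $c$ quadrics, and either $\kk$ has characteristic $0$ or the minimal primes of $I$ are generated by linear forms. If $c=1$ or $\dim S/I\leq1$, then $\diam(I)\leq1$, so we exclude these cases.

Passing to the algebraic closure and cutting with general hyperplanes gives a reduced complete intersection curve. Its components map onto the vertices of $G(I)$, and components which meet go to equal or adjacent vertices. So the diameter does not decrease. We may therefore assume that $\kk$ is algebraically closed and that $I$ defines a curve $X\subset\PP^{c+1}$ of degree $e=2^c$.

The first result derives a spectral gap for $G(I)$ from the Hodge index theorem. The passage from the gap to the diameter is the Chebyshev polynomial argument of Chung, Faber and Manteuffel \cite{CFM}.

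\begin{theorem}\label{hodge}
In characteristic $0$ we have $\diam(I)\leq\lceil\frac{\log2}{2}(c+1)\sqrt c\,\rceil$, and $I$ is Hirsch if $c\leq7$.
\end{theorem}
\begin{proof}
Let $C_i$ be the components of $X$, of degrees $d_i$. Let $Y$ be the surface cut out by $c-1$ general quadrics of $I$. It is smooth outside $X$ by Bertini's theorem, and it is smooth at the smooth points of its Cartier divisor $X$. So $Y$ is a normal irreducible surface. If $H$ is the hyperplane class, then $X\sim2H$ and $K_Y\sim(c-4)H$.

We use Mumford's intersection pairing \cite{Mu}. For $i\neq j$ the number $w_{ij}=C_i\cdot C_j$ is nonnegative, and it is zero if the two curves are disjoint. Let $\rho:Y'\to Y$ be the minimal resolution and $C'_i$ the strict transform of $C_i$. The exceptional divisors $\rho^*K_Y-K_{Y'}$ and $\rho^*C_i-C_i'$ are effective, so $(K_Y+C_i)\cdot C_i\geq(K_{Y'}+C'_i)\cdot C'_i\geq-2$. Therefore
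\begin{equation}\label{valency}
\sum_{j\neq i}w_{ij}=2d_i-C_i^2\leq(c-2)d_i+2\leq cd_i.
\end{equation}

On real functions on the vertices, put $\langle f,g\rangle=\sum d_if_ig_i$ and $(\Delta f)_i=d_i^{-1}\sum_{j\neq i}w_{ij}(f_i-f_j)$. The operator $\Delta$ is self-adjoint, it kills the constants, and
\[\langle\Delta f,f\rangle=\sum_{i<j}w_{ij}(f_i-f_j)^2=2\langle f,f\rangle-\Big(\sum f_iC_i\Big)^2.\]
By \eqref{valency} this is at most $2c\langle f,f\rangle$. If $f$ is orthogonal to the constants, then $H\cdot\sum f_iC_i=0$, so $(\sum f_iC_i)^2\leq0$ by the Hodge index theorem on $Y'$. Hence the eigenvalues of $\Delta$ on such functions lie in $[2,2c]$.

Let $\tau_k$ be the $k$-th Chebyshev polynomial, and put $p(x)=\tau_k(\frac{c+1-x}{c-1})$, so that $|p|\leq1$ on $[2,2c]$. If $i$ and $j$ have distance greater than $k$, their indicator functions satisfy $\langle p(\Delta)1_i,1_j\rangle=0$. Splitting off the constant parts and applying the Cauchy-Schwarz inequality gives
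\[p(0)\,\frac{d_id_j}{e}\leq\sqrt{d_i\Big(1-\frac{d_i}e\Big)\,d_j\Big(1-\frac{d_j}e\Big)},\]
whence $p(0)\leq e-1$. We have shown that
\[\tau_k\Big(\frac{c+1}{c-1}\Big)>2^c-1\implies\diam(I)\leq k.\]
For $k=c=2,\ldots,7$ the integer parts of the left-hand side are $17,26,40,61,90,130$, so $I$ is Hirsch in these cases. In general
\[\tau_k\Big(\frac{c+1}{c-1}\Big)>\frac12\Big(\frac{\sqrt c+1}{\sqrt c-1}\Big)^k\geq\frac12\exp\Big(\frac{2k}{\sqrt c}\Big),\]
which yields the stated bound.
\end{proof}

Together with the results of \cite{DV} recalled in the introduction, this gives:

\begin{corollary}
In characteristic $0$, every radical quadratic ideal of height at most $5$ with Gorenstein quotient is Hirsch.
\end{corollary}

For subspace arrangements we reach the Hirsch bound in every height; it is attained by $(x_1y_1,\ldots,x_cy_c)$. From now on $X=L_1\cup\ldots\cup L_e$ is a union of lines, in any characteristic. We view points and lines as subspaces of $V=\kk^{c+2}$. For a singular point $p$ of $X$, let $V_p\subset V$ be the embedded tangent space, and write $\dim V_p=k_p+2$.

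\begin{lemma}\label{local}
Exactly $2^{k_p}$ lines pass through $p$. For each line $L$ of $X$ we have $V/L=\bigoplus_{p\in L}V_p/L$; in particular $\sum_{p\in L}k_p=c$.
\end{lemma}
\begin{proof}
The restrictions to $V_p$ of the quadrics of $I$ are forms on $V_p/p$. Near $p$, the curve $X$ is a reduced union of lines contained in $V_p$, so it coincides with the cone defined by these forms. This cone is then a complete intersection at its vertex. So it is cut out by $k_p$ quadrics and consists of $2^{k_p}$ lines.

The differentials of the $c$ quadrics along $L$ form a pencil of linear maps $V/L\to\kk^c$, with kernel $V_p/L$ at $p$. Its determinant is a form of degree $c$ on $L$, nonzero at the smooth points of $X$. Its order at $p$ can be computed from any minimal set of local equations. Using the linear equations of $V_p$ and the $k_p$ quadrics of the cone, this order is $k_p$. Hence $\sum k_p=c$. The kernels at distinct points are independent, being distinct eigenspaces of one matrix.
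\end{proof}

The next proof balances orders of vanishing by means of \textit{handicaps}. This technique was introduced for the joints problem by Yu and Zhao \cite{YZ} and developed in \cite{TYZ}.

\begin{proposition}\label{balance}
Let $\nu_1,\ldots,\nu_e$ be positive numbers with sum $1$. Then one can choose, for each singular point $p$, a probability vector $(\pi_{p,i})$ on the lines $L_i$ through $p$, so that
\[\prod_{p\in L_i}\pi_{p,i}\geq\nu_i\qquad\text{for all }i.\]
\end{proposition}
\begin{proof}
Fix $0<\zeta<1$ and $\phi\in\ZZ^e$. Order the pairs $(i,r)$, with $r\in\NN$, by the value of $r-\phi_i$, breaking ties by $i$. The \textit{leading pair} of a nonzero form $F$ is the least of the pairs $(i,\ord_{L_i}F)$. This defines a filtration of $S$. Taking the initial form along $L_i$ embeds the quotient indexed by $(i,r)$ in $\Sym^r(V/L_i)^*\otimes\kk[L_i]$.

Do the same in $\kk[V_p/p]$, using only the lines through $p$. Let $t_p$ be a linear form on $L_i$ vanishing at $p$. The quotients with first index $i$ form a bigraded $\kk[t_p]$-submodule $E_{p,i}$ of $\Sym(V_p/L_i)^*\otimes\kk[t_p]$. It has full rank for each $r$, since we may multiply by forms vanishing on the other lines but not on $L_i$. So it has a basis $\{g\,t_p^{\beta(g)}\}$, where $g$ runs over a homogeneous basis of $\Sym(V_p/L_i)^*$. Put
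\[\pi_{p,i}=(1-\zeta)^{k_p}\sum_g\zeta^{\deg g+\beta(g)},\qquad W_i=\prod_{p\in L_i}\pi_{p,i}.\]
The Hilbert series of the $E_{p,i}$ add up to $(1-\zeta)^{-k_p-1}$, so $\sum_i\pi_{p,i}=1$ for each $p$.

Let $F\in S$ have leading pair $(i,r)$, and let $p\in L_i$. Using Lemma \ref{local}, choose coordinates $x_0,x',x''$ in which $p=\{x'=x''=0\}$, the variables $x''$ span $\bigoplus_{q\neq p}(V_q/L_i)^*$, and the span of the $x'$ contains $(V_p/L_i)^*$. Write $F=\sum x_0^j(x'')^\gamma F_{j,\gamma}(x')$. Along any line through $p$ we have $\ord F=\min(|\gamma|+\ord F_{j,\gamma})$. So every $F_{j,\gamma}$ which contributes to the initial form along $L_i$ has leading pair $(i,r-|\gamma|)$ in $\kk[V_p/p]$.

Now expand this initial form in the products $\prod_{p\in L_i}g_p$ of basis elements. By what we just saw, the coefficient of $\prod g_p$ is divisible by $\prod t_p^{\beta(g_p)}$. Comparing Hilbert series, we get $(1-\zeta)^{-c-2}\leq(1-\zeta)^{-c-2}\sum_iW_i$, that is,
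\begin{equation}\label{sumW}
W_1+\ldots+W_e\geq1\qquad\text{for every }\phi.
\end{equation}

Suppose that $\phi_j$ is raised by $1$. If $L_i\neq L_j$ meet at $p$, then $E_{p,i}$ is replaced by a submodule containing $t_pE_{p,i}$, as we may multiply by a linear form vanishing on $L_j$ and not on $L_i$. So $\pi_{p,i}$ is multiplied by a number in $[\zeta,1]$, and $\pi_{p,j}$ grows by at most $1-\zeta$. Thus $W_j$ grows by at most $\eta=c(1-\zeta)$, and no other $W_i$ grows. Note also that $\pi_{p,i}\to0$ when $\phi_j-\phi_i\to\infty$, because $E_{p,i}$ lives in degrees $\geq\phi_j-\phi_i$.

Take $\zeta$ so close to $1$ that $\eta<\min\nu_i$. Visit the indices cyclically, and raise $\phi_i$ by $1$ whenever $W_i<\nu_i-\eta$. An index which has been raised satisfies $W_i<\nu_i$ from then on. By \eqref{sumW}, some index is never raised. On the other hand, if an index is raised infinitely often, so are its neighbours, since otherwise their $W_i$ would tend to $0$. As $G(I)$ is connected, the process stops, and then $W_i\geq\nu_i-\eta$ for all $i$. We conclude by letting $\zeta\to1$ and passing to a convergent subsequence.
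\end{proof}

Proposition \ref{balance} yields an analogue of Han's entropy inequality for the hypercube, and Herbst's argument turns it into a diameter bound. See \cite{BLM} for these two classical tools.

\begin{theorem}\label{arr}
A radical complete intersection of quadrics which defines a subspace arrangement is Hirsch.
\end{theorem}
\begin{proof}
Fix a line, and let $f_i$ be its distance from $L_i$ in $G(I)$. For $\lambda\in\RR$, let $\nu$ be the probability vector proportional to $\exp(\lambda f_i)$. Denote by $\nu(p)$ the total mass of the lines through $p$, by $\nu|_p$ the conditional distribution on them, and by $\mathsf H$ the Shannon entropy. Proposition \ref{balance} and Gibbs' inequality give
\[\mathsf H(\nu)\geq-\sum_p\sum_{L_i\ni p}\nu_i\log\pi_{p,i}\geq\sum_p\nu(p)\,\mathsf H(\nu|_p).\]
Let $h(\lambda)$ be the entropy of two probabilities with ratio $\exp(\lambda)$. The masses of any two lines through $p$ have ratio at most $\exp|\lambda|$. Label these lines by $\{0,1\}^{k_p}$ and reveal one digit at a time. Each digit has conditional entropy at least $h(\lambda)$, so $\mathsf H(\nu|_p)\geq k_ph(\lambda)$. By Lemma \ref{local} we have $\sum_p\nu(p)k_p=c$, and therefore $\mathsf H(\nu)\geq c\,h(\lambda)$.

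Now consider
\[\psi(\lambda)=\log\sum_i\exp(\lambda f_i)-c\log(1+\exp\lambda).\]
We have $\psi(0)=0$, because there are $2^c$ lines, and $\psi-\lambda\psi'=\mathsf H(\nu)-c\,h(\lambda)\geq0$. So $\psi(\lambda)/\lambda$ extends to a continuous nonincreasing function on $\RR$. Its limit at $-\infty$ is $\min f_i=0$, and its limit at $+\infty$ is $\max f_i-c$. Hence $\max f_i\leq c$.
\end{proof}

A quadratic ideal of height $c$ with Cohen-Macaulay quotient has at most $2^c$ minimal primes. So there is still a wide gap above Corollary \ref{superlinear}, and we leave the following open.

\begin{question}
Is the diameter of such an ideal bounded by a polynomial in $c$? Is the ideal Hirsch when the quotient is Gorenstein, or at least when it is a reduced complete intersection?
\end{question}

\end{document}
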